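\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\hw}{\hat w}

\title{Streaming Connectivity Augmentation via Minimum Spanning Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the weighted $k$-connectivity augmentation problem ($k$-CAP) in link arrival streams. Jin, Kapralov, Mahabadi and Vakilian (ICALP 2024) proved that one pass and $O(\eps^{-1}n\log\min(n,W))$ words suffice for a $(2+\eps)$-approximation, where $n$ is the number of vertices and $W$ is the largest link weight. We give a short proof of this theorem with the same bounds.

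Our algorithm splits the links into groups according to their weights and keeps two minimum spanning forests of each group. The two forests differ only in how they break ties. The space bound is immediate, and the approximation ratio follows by replacing each link with one path from each of its two forests.
\end{abstract}

\section{Introduction}

An instance of the \emph{$k$-connectivity augmentation problem} ($k$-CAP) consists of a $(k-1)$-edge-connected multigraph $G=(V,E)$ on $n$ vertices and a set $L$ of additional edges, called \emph{links}, with weights $w\colon L\to\{0,1,\dots,W\}$. The task is to make $G$ $k$-edge-connected by adding links of least total weight. Offline, a factor of $2$ is classical~\cite{KT93,KV94}, and Traub and Zenklusen~\cite{TZ23} achieved $1.5+\eps$.

Jin, Kapralov, Mahabadi and Vakilian~\cite{JKMV24} studied the problem when the links arrive in a stream. Their main theorem gives a $(2+\eps)$-approximation in $O(\eps^{-1}n\log\min(n,W))$ words, and they show that beating the factor $2$ takes $\Omega(n^2)$ bits. As they observe, $O(\eps^{-1}n\log W)$ words are easy to achieve. Most of their proof is spent on making the number of stored links independent of $W$. In this paper we show that minimum spanning forests take care of this step.

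\subsection{The Computational Model}\label{sec:model}

\paragraph{Link arrival streaming.}
We use the model of~\cite{JKMV24}. Before the stream begins, the algorithm receives $G$ in the form of its cactus of minimum cuts, which has size $O(n)$ (Theorem~\ref{thm:cactus}). It then sees each link once, in an arbitrary order, and outputs a solution at the end. Space is measured in words, each of which can hold a vertex name or a weight.

We assume that the instance is feasible, that $0<\eps\le1$, and that $n,W\ge2$ ($W$ is only an upper bound on the weights). We also assume that $G$ has edge connectivity exactly $k-1\ge1$.\footnote{If the connectivity is larger, the empty set is optimal. If $k=1$, contract the components of $G$; a minimum spanning tree of the links is then optimal, and it can be maintained in $O(n)$ words.}

\subsection{Our Results}

We give a new algorithm and proof for the main theorem of~\cite{JKMV24}, stated below as Theorem~\ref{thm:main}. The algorithm is deterministic, and the approximation ratio and space bound are unchanged. The only external result in the proof is the cactus theorem, on which the model itself rests. Table~\ref{tab:compare} compares the two proofs.

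\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{p{0.14\textwidth}p{0.45\textwidth}p{0.31\textwidth}}
\toprule
\textbf{Step} & \textbf{Jin et al.~\cite{JKMV24}} & \textbf{This paper}\\
\midrule
Reduction & Unfold the cactus, add zero-weight links, and pass to a directed problem & Number the vertices\\
Stored data & Nested $3$-edge-connected components, their certificates, and extreme arcs for each component and weight class & Independent spanning forests\\
Update & Clean up the certificates at higher levels and merge the data of components & Delete the largest link of a cycle\\
Space & Telescoping sum, using a lemma on how links split the cycles of a cactus & A forest has fewer than $n$ links\\
Ratio & Case analysis around the heaviest weight bucket of the optimum & Replace each link by two paths\\
\bottomrule
\end{tabular}
\caption{The two proofs of Theorem~\ref{thm:main}.}
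\label{tab:compare}
\end{table}

\subsection{Our Techniques}

The vertices can be numbered so that every minimum cut has a side that is an interval. A link $xy$ with $x<y$ can then be replaced by any path from $y$ to a vertex $\le x$, together with any path from $x$ to a vertex $\ge y$. So it suffices to store two such paths, each about as light as the link.

Round the weights, and group the links so that two weights in one group are either equal or far apart. In each group take a minimum spanning forest, \emph{breaking ties in favor of the smaller left endpoint}. The forest path from $y$ to $x$ may contain many links as heavy as $xy$. However, the tie-breaking rule forces each of them to have an endpoint $\le x$, and we may stop as soon as we reach such a vertex. We therefore pay for at most one of them, and the lighter links cost almost nothing. A second forest, with the mirrored rule, supplies the other path. This tie-breaking argument is the new ingredient of the proof.

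\subsection{Related Work}

\paragraph{Connectivity augmentation.}
The closest work is~\cite{JKMV24}. We take two ideas from it: preferring links with extreme endpoints, and separating weights by a factor of about $n/\eps$ so that lighter links become negligible. Treating the two directions of a link separately, at the price of a factor $2$, goes back to~\cite{KT93,KV94}. The ordering of the vertices is due to Dinits, Karzanov and Lomonosov~\cite{DKL76}. In the online setting, Hathcock, Subramanian, Umboh and Zlatin~\cite{HSUZ26} recently used this ordering, as we do, in place of the usual unfolding with zero-weight links.

\paragraph{Forests and spanners.}
Maintaining a minimum spanning forest in a stream is standard~\cite{FKMSZ05}. Chekuri, Jain, Mahabadi and Vakilian~\cite{CJMV25} combine minimum spanning trees with extreme links to augment vertex connectivity in link arrival streams. The number of links they store grows with $\log W$. Splitting the weight classes into groups with well-separated weights is a common device in spanner constructions; see, e.g., Miller, Peng, Vladu and Xu~\cite{MPVX15}.

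\subsection{Organization}

Section~\ref{sec:link} contains the whole proof. The theorem makes no claim about running time, but Appendix~\ref{app:poly} checks that the final offline step can be done in polynomial time, as it can in~\cite{JKMV24}.

\section{Connectivity Augmentation in Link Arrival Streams}\label{sec:link}

In this section we prove the following theorem.

\begin{theorem}[{\cite[Theorem 2.1]{JKMV24}}]\label{thm:main}
In the link arrival model, a deterministic one-pass algorithm finds a $(2+\eps)$-approximate solution to weighted $k$-CAP using $O(\frac n\eps\log\min(n,W))$ words.
\end{theorem}

\subsection{Preliminaries}

The facts in this subsection are standard.

\paragraph{Minimum cuts as intervals.}
An edge or link \emph{crosses} a set if exactly one of its endpoints lies in the set. A \emph{cactus} is a connected multigraph in which every edge lies on exactly one cycle. Throughout, two parallel edges count as a cycle.

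\begin{theorem}[Cactus representation~\cite{DKL76}]\label{thm:cactus}
For every connected multigraph $G=(V,E)$ on $n\ge2$ vertices there are a cactus $C$ of size $O(n)$ and a map $\varphi\colon V\to V(C)$ with the following property. The sides of the minimum cuts of $G$ are exactly the sets $\varphi^{-1}(A)$ for which $A\subseteq V(C)$ is crossed by exactly two edges of $C$.
\end{theorem}

Fix a vertex $r\in V$, and let $\cF$ be the family of sides of minimum cuts of $G$ that do not contain $r$. A set of links is feasible if and only if every member of $\cF$ is crossed by one of its links.

\begin{lemma}\label{lem:order}
Given the cactus, we can number the vertices $1,\dots,n$ in $O(n)$ space so that every member of $\cF$ is an interval.
\end{lemma}
\begin{proof}
All degrees in $C$ are even. Follow an Euler tour of $C$ from $\varphi(r)$, and number each vertex $v$ when the tour first visits $\varphi(v)$, breaking ties arbitrarily. Let $X=\varphi^{-1}(A)\in\cF$, where two edges cross $A$. The tour starts outside $A$, enters it once and leaves it once. The vertices numbered in between are exactly those of $X$.
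\end{proof}

\paragraph{Minimum spanning forests in a stream.}
Suppose that each link has a \emph{key} from a totally ordered set. To \emph{insert} a link into a forest $F$, add it to $F$. If this closes a cycle, delete any link of largest key on that cycle.

\begin{lemma}\label{lem:forest}
Once a link $e$ has been inserted into $F$, its endpoints are always joined by a path in $F$ on which every key is at most the key of $e$.
\end{lemma}
\begin{proof}
Consider the subgraph formed by the current links whose keys are at most the key of $e$. It connects the endpoints of $e$ at the moment $e$ is added. No deletion changes its components: if the deleted link lies in this subgraph, then so does the entire cycle from which it is deleted.
\end{proof}

\subsection{Main Step: Replacing a Link by Two Paths}

From now on $V=\{1,\dots,n\}$, numbered as in Lemma~\ref{lem:order}.

\begin{lemma}\label{lem:paths}
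In one pass and $O(\frac n\eps\log\min(n,W))$ words, we can store a set $S\subseteq L$ with the following property. For every link $e=xy\in L$ with $x<y$, the set $S$ contains a path $P^-_e$ from $y$ to a vertex $\le x$ and a path $P^+_e$ from $x$ to a vertex $\ge y$, each of weight at most $(1+\eps/2)\,w(e)$.
\end{lemma}
\begin{proof}
If $\eps<1/n$, then $n^2<n/\eps$, and we can afford to keep a lightest link for each pair of vertices. So let $\eps\ge1/n$, and put
\[
\delta=\eps/5,\qquad D=\lceil\log_{1+\delta}(n/\delta)\rceil=O(\eps^{-1}\log n).
\]

\medskip\noindent\textbf{Algorithm description.}
Round each positive weight $w(e)$ up to the nearest integer power $\hw(e)=(1+\delta)^j$, and assign $e$ to \emph{group} $j\bmod D$. If $w(e)=0$, set $\hw(e)=0$ and assign $e$ to group $0$. By the choice of $D$, any two links $e,f$ of the same group satisfy
\begin{equation}\label{eq:gap}
\hw(f)<\hw(e)\quad\Longrightarrow\quad \hw(f)\le\frac{\delta}{n}\,\hw(e).
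\end{equation}
Each group $i$ has two forests $F^-_i$ and $F^+_i$, initially empty. When a link $e=xy$ of group $i$ arrives, where $x<y$,
\begin{center}
insert $e$ into $F^-_i$ with key $(\hw(e),x)$, and into $F^+_i$ with key $(\hw(e),-y)$.
\end{center}
Keys are compared lexicographically. The set $S$ is the union of the forests at the end of the stream.

\medskip\noindent\textbf{Space complexity.}
At most $\min\{D,\,1+\lceil\log_{1+\delta}W\rceil\}=O(\eps^{-1}\log\min(n,W))$ groups can occur, and each stores fewer than $2n$ links.

\medskip\noindent\textbf{The two paths.}
Let $e=xy$, with $x<y$, belong to group $i$. By Lemma~\ref{lem:forest}, the forest $F^-_i$ contains a path from $y$ to $x$ whose keys are all at most $(\hw(e),x)$. Let $P^-_e$ be the part of this path from $y$ up to the first vertex $\le x$.

The last link of $P^-_e$ has rounded weight at most $\hw(e)$. Every other link $f$ of $P^-_e$ has both endpoints greater than $x$. Its key is nevertheless at most $(\hw(e),x)$, so $\hw(f)<\hw(e)$, and \eqref{eq:gap} applies. There are fewer than $n$ such links, and hence
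\[
w(P^-_e)\;\le\;\hw(e)+n\cdot\frac\delta n\,\hw(e)\;\le\;(1+\delta)^2\,w(e)\;\le\;(1+\eps/2)\,w(e).
\]
Symmetrically, $P^+_e$ follows the path from $x$ to $y$ in $F^+_i$ up to the first vertex $\ge y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute $S$ by Lemma~\ref{lem:paths}, and output a lightest feasible subset of $S$. Exhaustive search finds one in $O(|S|+n)$ words, since a subset can be tested by running through the two-edge cuts of the cactus.

Let $\opt\subseteq L$ be an optimal solution. The set $\bigcup_{e\in\opt}(P^-_e\cup P^+_e)\subseteq S$ has weight at most $(2+\eps)\,w(\opt)$, so it remains to see that it is feasible. Every $X\in\cF$ is an interval crossed by some $e=xy\in\opt$ with $x<y$. If $y\in X$, then $X$ contains no vertex $\le x$, so $P^-_e$ starts inside $X$ and ends outside it. If $x\in X$, the same holds for $P^+_e$. In both cases a link of the path crosses $X$.
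\end{proof}

\begin{remark}[Tightness]
For completeness, here is the lower bound of~\cite[Theorem 2.10]{JKMV24}, with their reduction carried out on a star. Let $k=2$, and let $G$ be a star with center $r$, so that a solution must touch every leaf. Alice streams an arbitrary graph on the leaves, with unit weights. To learn whether it contains the edge $ij$, Bob appends links $ri$ and $rj$ of weight $1$, and a link $r\ell$ of weight $0$ for every other leaf $\ell$. The optimum is $1$ if $ij$ is present and $2$ otherwise. Thus a ratio below $2$ solves the one-way INDEX problem on $\binom{n-1}{2}$ bits. This requires $\Omega(n^2)$ bits, even with bounded-error randomization~\cite{MNSW98}.
\end{remark}

\appendix
\section{The Offline Step in Polynomial Time}\label{app:poly}

The exhaustive search can be avoided with no loss in ratio or space. Following~\cite{KV94,JKMV24}, replace each link of $S$ by two opposite arcs, each with the weight of the link. Call a set of arcs a \emph{cover} if every $X\in\cF$ is left by one of its arcs. The links underlying a cover form a feasible solution of no greater weight.

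In the proof of Theorem~\ref{thm:main}, the path that served $X$ started inside $X$ and ended outside it. Directing each path away from its start therefore gives a cover of weight at most $(2+\eps)\,w(\opt)$. So it suffices to find a lightest cover. The classical primal-dual algorithm for intersecting families does this (see Frank~\cite{Frank79,Frank99}). We recall it so that its space usage can be checked.

\begin{lemma}
A lightest cover can be found in polynomial time and $O(|S|+n)$ words.
\end{lemma}
\begin{proof}
Give each arc a \emph{residual weight}, initially equal to its weight. For $i=1,2,\dots$, as long as $\{a_1,\dots,a_{i-1}\}$ is not a cover, let $X_i$ be a smallest member of $\cF$ that none of these arcs leaves. Let $a_i$ be an arc leaving $X_i$ whose residual weight $z_i$ is least, and subtract $z_i$ from the residual weight of every arc leaving $X_i$. Afterwards, scan the chosen arcs in reverse order, deleting each arc whose removal still leaves a cover. Call the result $B$.

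We store only the residual weights and the list of chosen arcs, and we enumerate $\cF$ from pairs of cactus edges whenever it is needed. This gives the time and space bounds.

We claim that exactly one arc of $B$ leaves each $X_i$. By submodularity of the cut function, if two members of $\cF$ intersect, then their intersection and union are in $\cF$. Suppose that distinct arcs $a,b\in B$ leave $X_i$. Both were chosen at step $i$ or later. Since $a$ survived the reverse scan, some $Y_a\in\cF$ is left by $a$ and by no other arc of $B\cup\{a_1,\dots,a_{i-1}\}$. The set $X_i\cap Y_a$ contains the tail of $a$, so it is in $\cF$, and none of $a_1,\dots,a_{i-1}$ leaves it. By the choice of $X_i$, we get $X_i\subseteq Y_a$. Define $Y_b\supseteq X_i$ in the same way. Some arc of $B$ leaves $Y_a\cup Y_b\in\cF$, and it must be $a$ or $b$. Its tail then lies in $X_i$, so it leaves both $Y_a$ and $Y_b$. This is a contradiction.

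Every arc of $B$ has residual weight zero, so the claim gives $w(B)=\sum_i z_i$. Residual weights are never negative, and every cover has an arc leaving each $X_i$. Hence every cover has weight at least $\sum_i z_i$.
\end{proof}

\end{document}
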